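\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[a4paper, total={6in, 10in}]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bh}{\mathbf{h}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Boundary regularity for the planar $p$-Poisson equation]{A short proof of the optimal boundary regularity for the planar generalized $p$-Poisson equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Haque's theorem that, for $p>2$ and $2<q\le\infty$, planar solutions of
$$-\dv\big(\langle A\nabla u,\nabla u\rangle^{\frac{p-2}{2}}A\nabla u\big)=-\dv\bh+f,\qquad \bh\in C^{1-2/q},\quad f\in L^q,$$
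are of class $C^{1,(1-2/q)/(p-1)}$ up to the boundary under Dirichlet or Neumann conditions. The proof consists of an area inequality for the gradient map of the constant coefficient problem and one Campanato iteration. It treats interior points and both boundary conditions together, makes no distinction between small and large gradients, and uses no earlier H\"older estimate for any elliptic equation.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the best H\"older exponent, up to the boundary of a planar domain, for the gradient of a solution to
\begin{equation}\label{eq}
-\dv\big(\langle A\nabla u,\nabla u\rangle^{\frac{p-2}{2}}A\nabla u\big)=-\dv\bh+f .
\end{equation}
Throughout, $p>2$, $2<q\le\infty$, $f\in L^q$ and $\bh\in C^\Gamma$, where
$$\Gamma=1-\frac2q,\qquad \gamma=\frac{\Gamma}{p-1}\le\frac1{p-1}.$$
The function $|x|^{1+\gamma}$ solves \eqref{eq} with $A=I$, $f=0$ and $\bh=(1+\gamma)^{p-1}|x|^{\Gamma-1}x$, so nothing better than $C^{1,\gamma}$ can hold. For $A=I$, $\bh=0$ and $q=\infty$, the assertion that this regularity does hold in the interior is the $C^{p'}$ conjecture.

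\medskip

Ara\'ujo, Teixeira and Urbano \cite{ATU} proved the conjecture in the plane, using an estimate of Baernstein and Kovalev \cite{BK}. Another proof is due to da Silva \cite{dS}. Lindgren and Lindqvist \cite{LL} treated $q<\infty$, and Ara\'ujo and Zhang \cite{AZ} allowed variable coefficients. At the boundary, Lieberman \cite{Li} obtained $C^{1,\beta}$ estimates with an unspecified $\beta>0$; see also \cite{An}. Haque \cite{Ha} reached the exponent $\gamma$ for \eqref{eq} in the plane, under both Dirichlet and Neumann conditions. A recent global result for the model equation, under an additional geometric condition, is in \cite{WJ}.

\medskip

The proof in \cite{Ha}, which is the only proof of the full statement known to us, combines the estimate of \cite{BK} with an extension of Lieberman's theorems in a compactness argument. This controls the solution where its gradient is small. Where the gradient is large, a nonlinear Schauder theory modelled on \cite{GG} takes over. The scheme is carried out for each boundary condition and in the interior, and the estimates are then patched together.

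\medskip

We give a direct proof which needs none of those results. We show that the constant coefficient problem has a $C^{1,\alpha}$ estimate, with $\alpha>1/(p-1)$, which is uniform in the size of the boundary datum and in the slope subtracted from the solution (Proposition \ref{frozen}). Because of this uniformity, one comparison lemma works at every point and every scale. The main obstacle is that a nonzero Neumann datum confines the boundary values of the gradient to a curve rather than a line, so the solution cannot be reflected. Instead, we reflect the image of each half circle in its own chord. The area between chord and curve is an error term, and its total effect over all scales is a bounded factor.

\medskip

We have not seen this treatment of the Neumann condition elsewhere. The other ideas have known sources. The area method goes back to Morrey \cite{Mo}; see also Nirenberg \cite{Ni}. Quasiregularity of the $p$-harmonic gradient is due to Bojarski and Iwaniec \cite{BI}. The gain over Morrey's exponent for gradient maps, by means of Fourier series, is the idea of \cite{BK}; we prove a crude version that is enough for our purpose. The comparison step is Campanato's freezing method, as in \cite{GG,Li}, written with the shifted powers of \cite{DE}. Shifted powers are used in related interior and boundary estimates in \cite{BDW,BCDS}, and iterations that are uniform in the slope appear in \cite{IS,STU}.

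\medskip

Section 2 fixes the notation and states the theorems and the constant coefficient estimate. Section 3 deduces the theorems from that estimate, which is then proved in Sections 4 and 5.

\section{Preliminaries and statements of the main results}

Let $H=\{x\in\R^2:x_2>0\}$. For $x\in\overline H$ we write $B_r^+(x)=B_r(x)\cap H$ and $B_r'(x)=B_r(x)\cap\partial H$; the second set may be empty. The outer unit normal is $\nu$, and $\fint$ denotes an average. The space $C^\beta$ is $C^{0,\beta}$, also when $\beta=1$, and its norm includes the supremum. We write $a\simeq b$ if $C^{-1}a\le b\le Ca$.

For $\varphi\in W^{1,1}(H)$ with bounded support, the trace and Sobolev inequalities read
\begin{equation}\label{sob}
\|\varphi\|_{L^1(\partial H)}+\|\varphi\|_{L^2(H)}\le C\|\nabla\varphi\|_{L^1(H)}.
\end{equation}
We use Campanato's criterion \cite[Chapter 2]{Gi} in the following form. Let $U=B_R^+(x)$, $0<\beta<1$ and $w\in L^2(U)$. If $\inf_\xi\int_{U\cap B_\rho(y)}|w-\xi|^2\le K^2\rho^{2+2\beta}$ for all $y\in U$ and $\rho\le\rho_0$, then $\|w\|_{C^\beta(\overline U)}\le C(\beta,R,\rho_0)(K+\|w\|_{L^2(U)})$.

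For $\xi,\zeta\in\R^2$ and $t\ge0$ put
$$G_\xi(t)=(|\xi|+t)^{p-2}t^2,\qquad d(\xi,\zeta)=G_\xi(|\xi-\zeta|).$$
It is a standard algebraic fact (see \cite{DE}) that $d(\xi,\zeta)\simeq|V(\xi)-V(\zeta)|^2$, where $V(\xi)=|\xi|^{\frac{p-2}2}\xi$. Hence $d$ is symmetric and satisfies the triangle inequality, both up to a factor $C(p)$. From the definition,
\begin{equation}\label{G}
\sigma^pG_\xi(t)\le G_\xi(\sigma t)\le\sigma^2G_\xi(t)\quad(0\le\sigma\le1).
\end{equation}
Considering $\tau\le t$ and $\tau>t$ separately, we also get
\begin{equation}\label{L2}
\tau^2\le t^2\Big(1+\frac{G_\xi(\tau)}{G_\xi(t)}\Big)\quad(\tau\ge0,\ t>0).
\end{equation}

Let $\mathcal S_\lambda$ be the set of symmetric $2\times2$ matrices with eigenvalues in $[\lambda,\lambda^{-1}]$. For $M\in\mathcal S_\lambda$ and $\mu\ge0$ let
$$\bb_{\mu,M}(\xi)=\big(\mu^2+\langle M\xi,\xi\rangle\big)^{\frac{p-2}2}M\xi .$$
With $S=\mu+|\xi|+|\zeta|$, $0\le\mu'\le\mu$ and $M'\in\mathcal S_\lambda$, differentiation along segments gives the usual inequalities
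\begin{align}
\big(\bb_{\mu,M}(\xi)-\bb_{\mu,M}(\zeta)\big)\cdot(\xi-\zeta)&\ge C^{-1}S^{p-2}|\xi-\zeta|^2,\label{mon}\\
|\bb_{\mu,M}(\xi)-\bb_{\mu',M'}(\zeta)|&\le CS^{p-2}\big(|\xi-\zeta|+|\mu-\mu'|+S|M-M'|\big),\label{lip}
\end{align}
where $C=C(p,\lambda)$. The following estimate is proved in Sections 4 and 5.

\begin{prop}\label{frozen}
There are $\alpha=\alpha(p)\in(\frac1{p-1},1)$ and $C=C(p,\lambda)$ with the following property. Let $x\in\overline H$, $\mu>0$, $M\in\mathcal S_\lambda$ and $\bb=\bb_{\mu,M}$. Let $v\in W^{1,p}(B_1^+(x))$ be a weak solution of $\dv\bb(\nabla v)=0$ such that, on $B_1'(x)$, either $v$ is affine or $\bb(\nabla v)\cdot\nu$ equals a constant $c$ in the weak sense. Then for every $\xi\in\R^2$,
$$\|\nabla v-\xi\|_{C^\alpha(\overline{B_{1/2}^+(x)})}\le C\|\nabla v-\xi\|_{L^2(B_1^+(x))}.$$
\end{prop}

For the main results, let $\Om\subset\R^2$ be a $C^{1,\gamma}$ domain, $x_0\in\partial\Om$ and $r_0>0$, and assume
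\begin{equation}\label{hyp}
A\in C^\gamma(\overline\Om;\mathcal S_\lambda),\qquad \bh\in C^\Gamma(\overline\Om;\R^2),\qquad f\in L^q(\Om).
\end{equation}
The vector field in \eqref{eq} is $\ba(x,\xi)=\bb_{0,A(x)}(\xi)$.

\begin{theorem}[Dirichlet condition, \cite{Ha}]\label{main1}
Assume \eqref{hyp} and let $g\in C^{1,\gamma}(\partial\Om)$. If $u\in W^{1,p}(\Om\cap B_{r_0}(x_0))$ is a weak solution of \eqref{eq} with $u=g$ on $\partial\Om\cap B_{r_0}(x_0)$, then $u\in C^{1,\gamma}(\overline{\Om\cap B_{r_0/2}(x_0)})$.
\end{theorem}

\begin{theorem}[Neumann condition, \cite{Ha}]\label{main2}
Assume \eqref{hyp} and let $g\in C^{\gamma}(\partial\Om)$. If $u\in W^{1,p}(\Om\cap B_{r_0}(x_0))$ is a weak solution of \eqref{eq} with $\ba(x,\nabla u)\cdot\nu=|g|^{p-2}g$ on $\partial\Om\cap B_{r_0}(x_0)$, then $u\in C^{1,\gamma}(\overline{\Om\cap B_{r_0/2}(x_0)})$.
\end{theorem}

The weak formulation is the one obtained by integrating both sides of \eqref{eq} by parts:
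\begin{equation}\label{weak}
\int_\Om\ba(x,\nabla u)\cdot\nabla\varphi=L(\varphi)+\int_{\partial\Om}|g|^{p-2}g\,\varphi,
\end{equation}
where
$$L(\varphi)=\int_\Om(\bh\cdot\nabla\varphi+f\varphi)-\int_{\partial\Om}\varphi\,\bh\cdot\nu .$$
Here $\varphi\in W^{1,p}(\Om)$ vanishes outside a compact subset of $B_{r_0}(x_0)$. In the Dirichlet case $\varphi$ must also have zero trace, so the boundary integrals disappear.

\begin{remark}
The proof bounds the $C^\gamma$ norm of $\nabla u$ by $C(1+\|\nabla u\|_{L^p})$. The constant depends only on the \emph{data}, by which we mean $p,q,\lambda,\Om,x_0,r_0$ and the norms of $A,\bh,f,g$. The example $|x|^{1+\gamma}$ on $H$ shows that the exponent is optimal in both theorems.
\end{remark}

\begin{remark}
Symmetry of $A$ is implicit in \cite{Ha}, where a linear change of variables turns $A(0)$ into $I$. It cannot be dropped. Take $A=\big(\begin{smallmatrix}1&-\kappa\\ \kappa&1\end{smallmatrix}\big)$ with $\kappa>p/(p-2)$. The function $(1+\tau^2)^{\frac{p-2}2}(\tau+\kappa)$ decreases near $\tau=-1$ and increases near $\tau=0$, so it takes the same value at two points $\tau_1\ne\tau_2$. If $w$ is continuous and piecewise affine with these slopes, then $x_1+w(x_2)$ solves \eqref{eq} with $\bh=0$ and $f=0$, but is not $C^1$.
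\end{remark}

\section{Proof of the main results}

In this section $C$ depends only on the data.

\subsection{Reduction to a flat boundary}
By compactness of $\overline{\Om\cap B_{r_0/2}(x_0)}$, it suffices to work near one of its points. Near a boundary point, choose coordinates centred there in which $\Om=\{x_2>\phi(x_1)\}$ with $\phi\in C^{1,\gamma}$, and let $\Phi(x)=(x_1,x_2-\phi(x_1))$. This map is bi-Lipschitz, so \eqref{sob} holds on $\Om$ for functions supported near the point.

By the divergence theorem, $L$ does not change when a constant vector is subtracted from $\bh$. If $\varphi$ is supported in a disc of radius $r$, we may therefore assume $|\bh|\le Cr^\Gamma$ on its support. The $L^2$ norm of $f$ on that support is also at most $Cr^\Gamma$, by H\"older's inequality. Hence \eqref{sob} gives
\begin{equation}\label{L}
|L(\varphi)|\le Cr^\Gamma\|\nabla\varphi\|_{L^1}\quad\text{if $\varphi$ is supported in a disc of radius $r$.}
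\end{equation}
This is all we shall use about $\bh$ and $f$.

Now change variables by $\Phi$, which has Jacobian $1$. Both \eqref{weak} and \eqref{L} keep their form. The matrix $A$ becomes $D\Phi\,A\,D\Phi^{T}$, which is again symmetric, uniformly elliptic and $C^\gamma$. In the Neumann case the length element is absorbed by replacing $g$ with $(1+\phi'^2)^{\frac1{2(p-1)}}g\in C^\gamma$. After a dilation $u\mapsto u(\rho\,\cdot)/\rho$, we may thus assume that \eqref{weak} and \eqref{L} hold with $\Om=H$ for test functions supported in $B_2(x_*)$, where $x_*=0$. We regard $g$ as a function on $B_2(x_*)$ that depends only on the first coordinate.

An interior point leads to the same setting with $x_*=(0,2)$ and $g=0$. In all cases it remains to prove that $\nabla u\in C^\gamma(\overline{B_1^+(x_*)})$.

\subsection{The comparison lemma}

\begin{lemma}\label{step}
There are $\theta,\varepsilon\in(0,\frac14)$ and $C_0$, depending only on the data, with the following property. Suppose that $x\in B_1^+(x_*)$, $0<r\le1$, $\xi\in\R^2$ and $t>0$ satisfy
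\begin{equation}\label{small}
r^\gamma(1+|\xi|+t)\le\varepsilon t
\end{equation}
and
\begin{equation}\label{excess}
\fint_{B_r^+(x)}d(\xi,\nabla u)\le G_\xi(t).
\end{equation}
Then \eqref{excess} holds with $(\theta r,\xi',\theta^\gamma t)$ in place of $(r,\xi,t)$, for some $\xi'$ with $|\xi'-\xi|\le C_0t$.
\end{lemma}

\begin{proof}
The constants $C$ below do not depend on $\theta$ or $\varepsilon$. Write
$$U=B_{r/2}^+(x),\quad \bb=\bb_{r^\gamma,A(x)},\quad G=G_\xi,\quad P(\tau)=(|\xi|+\tau)^{p-2}\tau,\quad s=t+|\nabla u-\xi| .$$
Since $s\ge t$ and $\Gamma=\gamma(p-1)$, the hypotheses give
\begin{equation}\label{s}
\fint_UG(s)\le CG(t),\qquad r^\gamma(1+|\xi|+s)\le\varepsilon s,\qquad r^\Gamma\le(\varepsilon t)^{p-1}\le\varepsilon P(t).
\end{equation}
Let $\mathcal T$ be the space of those $\varphi\in W^{1,p}(H)$ which vanish outside $U$ and, in the Dirichlet case, have zero trace on $\partial H$.

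\smallskip
\emph{Step 1: freezing.} In the Dirichlet case, let $\ell$ be the first order Taylor polynomial of $g$ at $x$, and set $\tilde u=u-g+\ell$ and $c=0$. Then $\tilde u$ is affine on $B_r'(x)$. In the Neumann case set $\tilde u=u$. In both cases $|\nabla\tilde u-\nabla u|\le Cr^\gamma$ in $U$. So \eqref{lip} and \eqref{s} give, in $U$,
\begin{equation}\label{err1}
|\ba(\cdot,\nabla u)-\bb(\nabla\tilde u)|\le C(|\xi|+s)^{p-2}r^\gamma(1+|\xi|+s)\le C\varepsilon P(s).
\end{equation}

We still have to choose $c$ in the Neumann case. If $B_{r/2}'(x)$ is empty, take $c=0$. Otherwise test \eqref{weak} with a nonnegative $\eta\in C_c^\infty(B_r(x))$ such that $\eta=1$ on $B_{3r/4}(x)$ and $|\nabla\eta|\le C/r$. Since $\int_{\partial H}\eta\ge r$, the mean value theorem for integrals and \eqref{L} give a point $y\in B_r'(x)$ with
$$|g(y)|^{p-1}\le C\fint_{B_r^+(x)}|\nabla u|^{p-1}+Cr^\Gamma\le C(|\xi|+t)^{p-1}.$$
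The last inequality holds because $\fint_{B_r^+(x)}|\nabla u-\xi|^p\le G(t)\le(|\xi|+t)^p$. Take $c=|g(y)|^{p-2}g(y)$. As $|g-g(y)|\le Cr^\gamma\le C\varepsilon t$ on $B_r'(x)$, we have
\begin{equation}\label{err2}
\big||g|^{p-2}g-c\big|\le C\varepsilon P(t)\quad\text{on }B_r'(x).
\end{equation}

Insert \eqref{err1} in \eqref{weak}, bound $L$ by \eqref{L} and \eqref{s}, and bound the boundary term, if there is one, by \eqref{err2} and \eqref{sob}. For either boundary condition the result is
\begin{equation}\label{almost}
\Big|\int_U\bb(\nabla\tilde u)\cdot\nabla\varphi-c\int_{\partial H}\varphi\Big|\le C\varepsilon\int_UP(s)|\nabla\varphi|\qquad(\varphi\in\mathcal T).
\end{equation}

\smallskip
\emph{Step 2: comparison.} Let $v$ minimize the convex and coercive functional
$$\frac1p\int_U\big(r^{2\gamma}+\langle A(x)\nabla v,\nabla v\rangle\big)^{p/2}-c\int_{B_{r/2}'(x)}v$$
over $\tilde u+\mathcal T$; here $A(x)$ is the constant matrix frozen at the centre. The left side of \eqref{almost} vanishes when $\tilde u$ is replaced by $v$. Take $\varphi=\tilde u-v$. Since $P$ is increasing, $P(s)\tau\le G(s)+G(\tau)$ for all $\tau\ge0$. Hence \eqref{mon} and \eqref{almost} give
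$$E:=\fint_Ud(\nabla\tilde u,\nabla v)\le C\varepsilon\fint_U\big(G(s)+G(|\nabla\varphi|)\big).$$
Because $|\nabla\tilde u-\xi|\le Cs$, the triangle inequality for $d$ gives
$$G(|\nabla\varphi|)\le CG(s)+Cd(\xi,\nabla v)\le CG(s)+Cd(\nabla\tilde u,\nabla v).$$
Thus $E\le C\varepsilon(G(t)+E)$, and so $E\le C\varepsilon G(t)$ if $\varepsilon$ is small. Moreover $d(\nabla u,\nabla\tilde u)\le C(|\xi|+s)^{p-2}r^{2\gamma}\le C\varepsilon G(s)$. Therefore
\begin{equation}\label{comp}
\fint_Ud(\nabla u,\nabla v)\le C\varepsilon G(t).
\end{equation}

\smallskip
\emph{Step 3: decay.} By \eqref{excess} and \eqref{comp} we have $\fint_Ud(\xi,\nabla v)\le CG(t)$. So $\fint_U|\nabla v-\xi|^2\le Ct^2$ by \eqref{L2}. Apply Proposition \ref{frozen}, rescaled to $U$, and put $\xi'=\nabla v(x)$. For $\theta<1/4$ we get
$$|\xi'-\xi|\le C_0t,\qquad |\nabla v-\xi'|\le C\theta^\alpha t\quad\text{in }B_{\theta r}^+(x).$$
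The first inequality implies $G(t)\le CG_{\xi'}(t)$. Using \eqref{comp} and then \eqref{G}, we conclude that
$$\fint_{B_{\theta r}^+(x)}d(\xi',\nabla u)\le CG_{\xi'}(\theta^\alpha t)+C\varepsilon\theta^{-2}G_{\xi'}(t)
\le C\big(\theta^{2(\alpha-\gamma)}+\varepsilon\theta^{-2-p\gamma}\big)G_{\xi'}(\theta^\gamma t).$$
Since $\alpha>\gamma$, we can choose first $\theta$ and then $\varepsilon$ so that the factor in front of $G_{\xi'}(\theta^\gamma t)$ is at most $1$.
\end{proof}

\subsection{Proof of Theorems \ref{main1} and \ref{main2}}
Let $C_1=C_0/(1-\theta^\gamma)$ and define $R\in(0,1)$ by $R^\gamma(2+C_1)=\varepsilon$. Put
$$t_0=1+R^{-2/p}\|\nabla u\|_{L^p(B_2^+(x_*))},\qquad r_j=\theta^jR,\qquad t_j=\theta^{j\gamma}t_0 .$$
Fix $x\in B_1^+(x_*)$. Then \eqref{excess} holds for $(R,\xi_0,t_0)$ with $\xi_0=0$. Suppose that $j$ applications of Lemma \ref{step} have produced $\xi_1,\dots,\xi_j$. Then $|\xi_j|\le C_0\sum_{i<j}t_i\le C_1t_0$, so
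$$r_j^\gamma(1+|\xi_j|+t_j)\le\theta^{j\gamma}R^\gamma(2+C_1)t_0=\varepsilon t_j,$$
and the lemma applies again. Thus \eqref{excess} holds for $(r_j,\xi_j,t_j)$ for every $j$. By \eqref{L2},
$$\fint_{B_{r_j}^+(x)}|\nabla u-\xi_j|^2\le2t_j^2=2t_0^2\,(r_j/R)^{2\gamma}.$$
Every radius in $(0,R]$ is within a factor $\theta$ of some $r_j$. Campanato's criterion now gives $\|\nabla u\|_{C^\gamma(\overline{B_1^+(x_*)})}\le Ct_0$. \qed

\section{Quasiregular maps in a half disc}

We identify $\R^2$ with $\mathbb C$. Fix $0<k<1$ and set
\begin{equation}\label{alpha}
\alpha=\frac{2(1-k^2)}{(1+k)^2+\big(1+\frac4\pi k+\frac12k^2\big)} .
\end{equation}
Since $1<1+\frac4\pi k+\frac12k^2<(1+k)^2$, we have $\frac{1-k}{1+k}<\alpha<1$. The signed area of a closed curve $X+iY$ is $-\oint Y\,dX$.

\begin{lemma}\label{area}
Let $Z\in W^{1,2}((0,T);\mathbb C)$. Suppose that either $T=2\pi$ and $Z$ is closed, or $T=\pi$ and $Z$ is closed up by its chord. Then the signed area $\mathcal A$ satisfies
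$$4\mathcal A\le\int_0^T|Z'|^2\,d\omega+\frac1T\Big|\int_0^TZ'e^{-i\omega}\,d\omega\Big|^2 .$$
\end{lemma}

\begin{proof}
If $T=2\pi$, write $Z=\sum c_ne^{in\omega}$. Since $2n\le n^2$ for every integer $n\ne1$,
$$4\mathcal A=4\pi\sum n|c_n|^2\le2\pi\sum n^2|c_n|^2+2\pi|c_1|^2,$$
which is the claim. If $T=\pi$, rotate and translate $Z$ so that its endpoints are real; this changes neither side. Extend it to a closed curve by $Z(-\omega)=\overline{Z(\omega)}$. The extension doubles $\mathcal A$ and $\int|Z'|^2$, and it at most doubles $|\int Z'e^{-i\omega}|$. So the claim follows from the first case.
\end{proof}

\begin{lemma}\label{qr}
Let $x\in\overline H$, and let $F=X+iY$ belong to $W^{1,2}(B_\rho^+(x))$ for every $\rho<1$. Assume that
\begin{enumerate}
\item[(i)] $|F_{\bar z}|\le k|F_z|$ a.e., and one of the functions $F_{\bar z}$, $iF_{\bar z}$ is real valued;
\item[(ii)] $Y=\psi(X)$ on $B_1'(x)$ in the sense of traces, where $\psi\in C^2(\R)$ and $\operatorname{osc}\psi$, $|\psi'|$, $|\psi''|$ are at most $N$.
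\end{enumerate}
Then for every $\zeta\in\mathbb C$,
$$\|F-\zeta\|_{C^\alpha(\overline{B_{1/2}^+(x)})}\le C(k,N)\|F-\zeta\|_{L^2(B_1^+(x))}.$$
\end{lemma}

\begin{proof}
By (i), the Jacobian $J=|F_z|^2-|F_{\bar z}|^2$ satisfies $J\ge(1-k^2)|F_z|^2$ and $J\simeq|\nabla F|^2$. The function $W=Y-\psi(X)$ has zero trace on $B_1'(x)$, and
$$J\,dx_1\wedge dx_2=dX\wedge dY=dX\wedge dW .$$
Stokes' formula is justified below by approximating $X$ and $W$ in $W^{1,2}$ by smooth functions, with those approximating $W$ vanishing on $\partial H$. For a given centre, a subsequence also converges in $W^{1,2}$ on almost every circle or half circle.

\smallskip
\emph{Step 1: energy bound.} For $\eta\in C_c^\infty(B_1(x))$, Stokes' formula gives
$$\int_H\eta^2J=-\int_H(X-\operatorname{Re}\zeta)\,d(\eta^2)\wedge dW\le C\int_H|F-\zeta||\nabla\eta|\,|\eta\nabla F| .$$
By the Cauchy--Schwarz inequality,
\begin{equation}\label{cacc}
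\int_{B_{3/4}^+(x)}J\le C\int_{B_1^+(x)}|F-\zeta|^2 .
\end{equation}

\smallskip
\emph{Step 2: energy decay.} Let $y\in\overline H$ and $B_R(y)\subset B_{3/4}(x)$, where either $y_2\ge R$ or $y_2=0$. Put $T=2\pi$ in the first case and $T=\pi$ in the second. We claim that $D(r)=\int_{B_r^+(y)}J$ satisfies
\begin{equation}\label{decay}
D(\rho)\le C(\rho/R)^{2\alpha}D(R)\qquad(0<\rho\le R).
\end{equation}

For almost every $r<R$, consider the curve $Z(\omega)=F(y+re^{i\omega})$, $0\le\omega\le T$, and put
$$Q=rD'(r)=r^2\int_0^TJ\,d\omega .$$
We have $Z'e^{-i\omega}=ir(F_z-e^{-2i\omega}F_{\bar z})$, and in particular $|Z'|\le(1+k)r|F_z|$. Up to a constant factor of modulus one, $F_{\bar z}$ is real. Hence for some $\omega_0$,
$$\Big|\int_0^Te^{-2i\omega}F_{\bar z}\,d\omega\Big|\le\int_0^T|F_{\bar z}|\,|\cos(2\omega-\omega_0)|\,d\omega .$$
The mean of $(1+k|\cos(2\omega-\omega_0)|)^2$ over $(0,T)$ is $1+\frac4\pi k+\frac12k^2$, whatever $\omega_0$ is. So the Cauchy--Schwarz inequality gives
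$$\frac1T\Big|\int_0^TZ'e^{-i\omega}\,d\omega\Big|^2\le\Big(1+\frac4\pi k+\frac12k^2\Big)r^2\int_0^T|F_z|^2\,d\omega .$$
By Lemma \ref{area} and \eqref{alpha}, the area $\mathcal A$ of $Z$ satisfies
\begin{equation}\label{AQ}
2\alpha\mathcal A\le Q .
\end{equation}

If $T=2\pi$, then $D(r)=\mathcal A$. If $T=\pi$, the curve runs from $a+i\psi(a)$ to $b+i\psi(b)$ for some $a,b\in\R$, and Stokes' formula gives
$$D(r)=-\int_0^\pi W\,\partial_\omega X\,d\omega=\mathcal A+\Big[\int_a^b\psi-(b-a)\frac{\psi(a)+\psi(b)}2\Big].$$
The bracket is the error in the trapezoidal rule, so its modulus is at most $N\min\{|b-a|,|b-a|^3\}$. Also $|b-a|^2\le\pi\int_0^\pi|Z'|^2\le CQ$. Put $m(\tau)=\min\{\tau^{1/2},\tau^{-1/2}\}\le1$, with $m(0)=0$. In both cases \eqref{AQ} yields
$$2\alpha D\le Q\big(1+Cm(Q)\big).$$
After enlarging $C$, we may replace $m(Q)$ by $m(D)$ here. This is clear if $Q\ge2\alpha D$, and otherwise the inequality itself shows that $Q\simeq D$.

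To prove \eqref{decay} we may assume $D(\rho)>0$. Then
$$\frac{2\alpha}r\le\frac{D'}{D}\big(1+Cm(D)\big)\quad\text{for a.e. }r\in(\rho,R).$$
The function $D$ is nondecreasing and absolutely continuous, and $\int_0^\infty m(\tau)\,d\tau/\tau=4$. Integration therefore gives
$$2\alpha\log\frac R\rho\le\log\frac{D(R)}{D(\rho)}+4C,$$
which is \eqref{decay}.

\smallskip
\emph{Step 3: conclusion.} For $y\in B_{1/2}^+(x)$ and $\rho\le1/16$ we claim that
$$\int_{B_\rho^+(y)}|\nabla F|^2\le C\rho^{2\alpha}\int_{B_{3/4}^+(x)}J .$$
If $\rho\ge y_2$, then $B_\rho(y)\subset B_{2\rho}((y_1,0))$, and we use \eqref{decay} at $(y_1,0)$ with $R=1/8$. If $\rho<y_2$, we use \eqref{decay} at $y$ with $R=\min\{y_2,1/16\}$, followed by the previous case when $R=y_2$. The lemma now follows from \eqref{cacc}, Poincar\'e's inequality and Campanato's criterion.
\end{proof}

\section{Constant coefficient case}

\begin{proof}[Proof of Proposition \ref{frozen}]
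Choose a rotation $O$ such that $M^{1/2}O$ maps $H$ onto itself. The function $v(M^{1/2}O\,\cdot)$ solves a problem of the same kind with $M=I$. By scaling, and covering with discs whose radius depends only on $\lambda$, we may therefore assume $M=I$. In the Neumann case we may also assume $c\in\{0,1\}$. Indeed, replacing $(v,\mu)$ by $(\kappa v,|\kappa|\mu)$ with $\kappa\ne0$ multiplies $c$ by $|\kappa|^{p-2}\kappa$, and the desired estimate is homogeneous. Below, subscripts on $v$ denote derivatives. We check the hypotheses of Lemma \ref{qr}.

\smallskip
\emph{Step 1: second derivatives.} This is the usual difference quotient argument. It is needed only qualitatively, so the bounds may depend on $\mu$. Let $\delta_h$ be the difference quotient in the direction $e_1$. Put $w=\delta_hv-c_1$, where $c_1$ is the slope of the Dirichlet datum, and $c_1=0$ in the Neumann case. Let $\eta\in C_c^\infty(B_1(x))$ and let $h$ be small. The function $\delta_{-h}(\eta^2w)$ has zero trace on $\partial H$ in the Dirichlet case, and zero integral over $\partial H$ in the Neumann case. Testing with it gives
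$$\int_H\delta_h\big(\bb(\nabla v)\big)\cdot\nabla(\eta^2w)=0 .$$
Let $\Lambda=(\mu+|\nabla v|+|\nabla v(\cdot+he_1)|)^{p-2}$. By \eqref{mon}, \eqref{lip} and Young's inequality,
$$\mu^{p-2}\int_H\eta^2|\nabla w|^2\le\int_H\Lambda\eta^2|\nabla w|^2\le C\int_H\Lambda w^2|\nabla\eta|^2 .$$
By H\"older's inequality the right side stays bounded as $h\to0$. So $\nabla v_1\in L^2(B_\rho^+(x))$ for every $\rho<1$.

Away from $\partial H$ the same argument works in the direction $e_2$. Hence $v\in W^{2,2}_{\rm loc}(B_1^+(x))$, and all powers of $|\nabla v|$ are locally integrable. The chain rule then gives
\begin{equation}\label{nondiv}
\Delta v+(p-2)\frac{\langle D^2v\,\nabla v,\nabla v\rangle}{\mu^2+|\nabla v|^2}=0\quad\text{a.e.}
\end{equation}
This implies $|v_{22}|\le C|\nabla v_1|$. Thus $v\in W^{2,2}(B_\rho^+(x))$ and $\bb(\nabla v)\in W^{1,1}(B_\rho^+(x))$ for every $\rho<1$. Traces are limits along almost every vertical line, so the trace of $\bb(\nabla v)$ is $\bb$ of the trace of $\nabla v$. Consequently the boundary condition, $v_1=c_1$ or $\bb(\nabla v)\cdot\nu=c$, holds almost everywhere on $B_1'(x)$.

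\smallskip
\emph{Step 2: hypothesis} (i). Let $F=v_1-iv_2$. Then $F_{\bar z}=\frac12\Delta v$ is real, and $\langle D^2v\,e,e\rangle=F_{\bar z}+\operatorname{Re}(e^2F_z)$ for every unit vector $e\in\mathbb C$. At almost every point, \eqref{nondiv} reads $\Delta v+\sigma\langle D^2v\,e,e\rangle=0$ for some such $e$ and some $\sigma\in[0,p-2]$. That is, $(2+\sigma)F_{\bar z}=-\sigma\operatorname{Re}(e^2F_z)$. So both $F$ and $iF$ satisfy (i) with $k=1-2/p$. For this $k$, the exponent \eqref{alpha} satisfies
$$\alpha>\frac{1-k}{1+k}=\frac1{p-1}.$$

\smallskip
\emph{Step 3: hypothesis} (ii). In the Dirichlet case, $iF=v_2+iv_1$ satisfies (ii) with $\psi\equiv c_1$. In the Neumann case with $c=0$, $F$ satisfies (ii) with $\psi\equiv0$. If $c=1$, the boundary condition for $F=X+iY$ is
$$(\mu^2+X^2+Y^2)^{\frac{p-2}2}\,Y=1 .$$
The left side has positive derivative in $Y$ and takes every real value. So the condition reads $Y=\psi(X)$ for a smooth function $\psi$ on $\R$. The equation shows that $0<\psi\le1$ and $\mu^2+X^2+\psi^2\ge1$, and differentiating it gives
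$$\psi'=-\frac{(p-2)X\psi}{\mu^2+X^2+(p-1)\psi^2}.$$
As a function of $(\mu,X,\psi)\in\R^3\setminus\{0\}$, the right side is smooth and homogeneous of degree zero. It is therefore bounded, together with its gradient, outside the open unit ball. Hence $|\psi'|+|\psi''|\le C(p)$, uniformly in $\mu$.

In each case Lemma \ref{qr} applies, with $k$ and $N$ depending only on $p$, and gives the asserted estimate.
\end{proof}

\end{document}
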